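\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bM}{{\bf M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fL}{\mathfrak{L}}

\title{\bf Landau Maps and Linear Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
Leading singularities of Feynman integrals are configurations of lines in three-space.
For outerplanar graphs, Hollering, Mazzucchelli, Parisi and Sturmfels identified them
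with fibers of the amplituhedron map on a positroid variety. We prove this theorem
from two short lemmas in linear algebra, with no plabic graphs and no vector-relation
configurations. The correspondence is given by an explicit formula, and it is an
isomorphism outside codimension two. Hence the LS discriminant is a Hurwitz-Lam form.
\end{abstract}

\section{Introduction}

A Feynman integral can become singular when several of its propagators vanish at once.
In momentum twistor variables, every region of a planar diagram is a line in $\PP^3$, and
a propagator vanishes when two such lines meet. Finding the leading singularities (LS)
is therefore a Schubert problem. The amplituhedron \cite{AT} leads to an enumerative
problem that looks quite different. There one projects a positroid variety to a smaller
Grassmannian and counts the preimages of a point.

Hollering, Mazzucchelli, Parisi and Sturmfels \cite{HMPS} showed that, for outerplanar
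graphs, the first problem is an instance of the second. The two have the same degree,
the same solutions and the same discriminant. This is \cite[Theorem 10.1]{HMPS},
which is introduced there as the main result, and it is the theorem we reprove.
The results of that article on reality and on cluster variables for trees are separate
statements, and we do not treat them.

The argument in \cite{HMPS}, also presented in \cite{Maz}, has three stages. A plabic
graph is drawn to represent the positroid. Configurations of lines are then matched
with vector-relation configurations on that graph. The last stage invokes
\cite[Theorem 6.8]{VRC}, which builds on \cite{AGPR} and matches vector-relation
configurations on a reduced plabic graph with points in its boundary measurement torus.
Lam, Li and Zaffalon \cite{LLZ} recently used the same language to compute
Hurwitz-Lam forms of unicyclic graphs.

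We replace all three stages by one observation. Each incidence is a linear relation
among the vectors that span our lines. An edge of an outerplanar graph cuts the circle into
two arcs, and every other edge lies on one side. Inclusion-exclusion then detects
the relation at that edge from the numbers of relations on the two arcs. Such numbers are
exactly what defines a positroid variety. Our only input beyond basic algebraic geometry
is Theorem~\ref{thm:KLS}, a standard result of Knutson, Lam and Speyer which does not involve lines.

Several ideas are borrowed. Passing from a configuration to its space of relations is the
principle behind \cite{AGPR, VRC}. The incidence variety $I(S)$ below is that of
Lam \cite{Lam}, written in matrix coordinates. Lemma~\ref{lem:delete} is a geometric form of
the known fact that minors of positroids are positroids \cite{ARW, Pos}.
Counting dimensions by contracting edges, as in Lemma~\ref{lem:smooth},
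comes from \cite[Section 5]{HMPS1} and \cite[Section 3]{HMPS}.

The article is organized as follows. Section~\ref{sec:setup} states the theorem.
Section~\ref{sec:relations} proves that the two problems have the same degree and the same
solutions. Section~\ref{sec:disc} settles a point which \cite{HMPS} leaves implicit. A bijection of
general fibers need not preserve collisions, so the equality of discriminants requires a
smoothness check. Section~\ref{sec:future} lists two questions.

\section{Lines and Matroids}
\label{sec:setup}

We regard lines in $\PP^3$ as $2$-dimensional subspaces of $\CC^4$. Let $G$ be an
{\em outerplanar} graph on $[\ell]$, with $|G|$ edges. Thus the vertices lie in order on a
circle and the edges are non-crossing chords. The variety $V_G \subseteq \Gr(2,4)^\ell$
consists of all $\bL = (L_1,\ldots,L_\ell)$ such that $L_i$ meets $L_j$ for $ij \in G$.
Fix an irreducible component $V$ of $V_G$. In \cite{HMPS} it is denoted $V_{G,\sigma}$,
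where $\sigma$ colors each triangle black (concurrent) or white (coplanar).
We only use that $V$ is a component.

Set $d = \dim V$ and $n = 2d$, and fix $u \in \NN^\ell$ with $|u| = d$. We attach $u_i$
external lines to the vertex $i$. The line $M_j$ is attached to $v(j)$, where
$v(1) \leq \cdots \leq v(d)$. Let $\cM$ be the set of $4 \times n$ matrices $\bM$ whose
columns $2j-1$ and $2j$ span a line $M_j$, for all $j \in [d]$. Put
$$ Y \,\,=\,\, \bigl\{\, (\bL,\bM) \in V \times \cM \,:\, L_{v(j)} \text{ meets } M_j
\text{ for all } j \,\bigr\}. $$
This is a bundle over $V$ with reduced irreducible fibers, so $Y$ is an irreducible variety of dimension $4n$.
The {\em Landau map} is the projection $\psi: Y \rightarrow \cM$. Its fiber over $\bM$ is the
solution set of the Schubert problem. Its degree $\gamma$ is the {\em LS degree}, with
$\gamma = 0$ if $\psi$ is not dominant.

The matroid in \cite{HMPS} comes from a general realization of our incidences whose span is
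as large as possible. We obtain it by gluing the lines of a general point $\bL \in V$:
$$ W(\bL) \,\,=\,\, (L_1 \oplus \cdots \oplus L_\ell) \,\big/\,
{\rm span}\bigl\{\, p^{(i)} - p^{(j)} \,:\, ij \in G,\ p \in L_i \cap L_j \bigr\}. $$
Here $p^{(i)}$ is the copy of $p$ in the $i$th summand. Summation maps $W(\bL)$ to $\CC^4$, so
each $L_i$ embeds into $W(\bL)$, and adjacent lines still meet there. Any other configuration that
projects to $\bL$ and keeps the incidences is a linear image of this one; see also Remark~\ref{rmk:rank}.

Pick general vectors $q_j \in L_{v(j)}$ and form the matroid of $q_1,\ldots,q_d$ in $W(\bL)$.
Its dual is the matroid of the space of linear relations among these vectors. Let $k$ be the rank of
the dual. Replacing each element of the dual by two parallel elements gives a matroid on $[n]$. We write
$\Pi \subseteq \Gr(k,n)$ for the closure of its realization space. This is $\Pi_{G,\sigma,u}$ in \cite{HMPS}.

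For general $(\bL,\bM) \in Y$, we take $q_j$ to span $L_{v(j)} \cap M_j$. The columns of $\bM$
identify $\CC^n$ with $M_1 \oplus \cdots \oplus M_d$. Our correspondence is
\begin{equation} \label{eq:corr}
\fL(\bL,\bM) \,\,=\,\, \bigl\{\, (c_1 q_1,\ldots,c_d q_d) \in \CC^n \,:\,
c_1 q_1 + \cdots + c_d q_d = 0 \,\text{ in } W(\bL) \,\bigr\}.
\end{equation}

\begin{theorem} \label{thm:main}
The variety $\Pi$ is a positroid variety, and its intersection number equals the LS degree $\gamma$.
If $\gamma > 0$ then $\dim \Pi = 4k$ and the following hold.
\begin{itemize}
\item[(a)] For general $\bM$, the formula (\ref{eq:corr}) is a bijection from the solutions of the
Schubert problem to the subspaces $\fL \in \Pi$ with $\fL \subseteq \ker \bM$.
\item[(b)] Outside a closed subset of codimension $\geq 2$ in $\cM$, this extends to an isomorphism of
schemes $\psi^{-1}(\bM) \simeq \Pi \cap \Gr(k,\ker \bM)$. The LS discriminant equals the
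Hurwitz-Lam form of $\,\Pi$, evaluated at $\ker \bM$.
\end{itemize}
\end{theorem}

We recall the terms used here. The {\em intersection number} of $\Pi$ is the number of
points in $\Pi \cap \Gr(k,P)$ for a general subspace $P \subset \CC^n$ of codimension four.
It is the degree of the amplituhedron map given by a general $Z: \CC^n \rightarrow \CC^{k+4}$,
because $Z(\fL) = T$ amounts to $\fL \subseteq Z^{-1}(T)$.
The {\em Hurwitz-Lam form} \cite[Section 5]{PS} defines the hypersurface of those $P$ where this
intersection is not transverse. The {\em LS discriminant} defines the hypersurface of those $\bM$
where solutions of the Schubert problem collide. Both are defined up to a scalar, and both are $1$ if there is no
such hypersurface. They can have factors which \cite{HMPS} discards as extraneous.
Part (b) matches all factors, so it stays true if the same ones are discarded on both sides.

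\begin{example}[$\ell = 1$]
For $u = (4)$ we have $W(\bL) = L_1$, and $\Pi \subset \Gr(2,8)$ is given by four pairs of parallel
elements. A transversal $L_1$ to four lines is sent to the $2$-dimensional space of relations among its
four intersection points. If $M_1 = \cdots = M_4$ then the transversals form a threefold, but any four
distinct points on $M_1$ give a subspace $\fL \subseteq \ker \bM$. These subspaces form a fourfold.
So some matrices $\bM$ must be excluded in Theorem~\ref{thm:main}.
\end{example}

For a subspace $R \subseteq \CC^m$ and $J \subseteq [m]$, let $R_J$ be the space of vectors in $R$
that are supported on $J$. The rank of $[m] \backslash J$ in the matroid of $R$ is $\dim R - \dim R_J$.
A {\em stratum} of a Grassmannian is a nonempty set obtained by prescribing $\dim R_J$ for all cyclic
intervals $J$, including $J = [m]$. The closures of strata are the {\em positroid varieties}.

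\begin{theorem}[{\cite[Sections 1.1 and 5]{KLS}}] \label{thm:KLS}
Every stratum is irreducible and its closure is normal. The matroid of its general point is a positroid,
whose realization space is dense in the stratum.
\end{theorem}

For a stratum or positroid variety $S$, we consider the vector bundle over $S$ given by
$$ I(S) \,\,=\,\, \bigl\{\, (R,A) \in S \times \CC^{4 \times m} \,:\, R \subseteq \ker A \,\bigr\}. $$
This is irreducible. The degree of $I(\Pi) \rightarrow \CC^{4 \times n}$ is the intersection number of $\Pi$.

\section{Linear Relations}
\label{sec:relations}

At first we make no distinction between internal and external lines. Let $H$ be any outerplanar graph on $[N]$.
Let $X_H$ be the variety of $4 \times 2N$ matrices $A$ whose consecutive column pairs span lines that form a
point of $V_H$. We identify an edge $e$ with its set of four columns, and we set
$$ R(A) \,\,=\,\, \sum_{e \in H} \,(\ker A)_e . $$
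This is the span of the relations that come from incidences. Note that $R(A)_e = (\ker A)_e \neq 0$.

\begin{lemma} \label{lem:arcs}
For each irreducible component $X$ of $X_H$ there is a stratum $S$ such that
$A \mapsto (R(A),A)$ is a birational map from $X$ to $I(S)$.
\end{lemma}

\begin{proof}
Choose a dense open set $U \subseteq X$ on which $\dim R(A)_J$ is constant for every $J \subseteq [2N]$.
Then $A \mapsto R(A)$ is a morphism from $U$ to a single stratum $S$.

An edge $e$ cuts the circle into two closed arcs. Their columns form cyclic intervals $J$ and $K$ with
$J \cap K = e$. No edge crosses $e$, so $R(A) = R(A)_J + R(A)_K$. Hence, for all $R \in S$ and $A \in U$,
\begin{equation} \label{eq:key}
\dim R_e \,\,\geq\,\, \dim R_J + \dim R_K - \dim R \,\,=\,\, \dim R(A)_e \,\,\geq\,\, 1.
\end{equation}
The equality holds because the three numbers to its left are the same for $R$ as for $R(A)$.

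Consider the open set of pairs $(R,B) \in I(S)$ such that each column pair of $B$ has rank two.
By (\ref{eq:key}), the four columns of $B$ at any edge are dependent, so $B \in X_H$. These matrices $B$ form an
irreducible set which contains $U$. Hence they all lie in $X$. If $B \in U$, then
$R_e \subseteq (\ker B)_e = R(B)_e$ is an equality for every $e$, by (\ref{eq:key}).
So $R$ contains $R(B)$, and the two spaces have the same dimension. Thus $(R,B) \mapsto B$ inverts our map over $U$.
\end{proof}

We next forget one column. For $R \subseteq \CC^m$ write $R' = R_{[m-1]} \subseteq \CC^{m-1}$, and let $A'$
be the matrix $A$ without its last column. By cyclic symmetry, the following applies to any column.

\begin{lemma} \label{lem:delete}
For each stratum $S$ there is a stratum $S'$ such that $(R,A) \mapsto (R',A')$ makes $I(S)$
birational to a vector bundle over $I(S')$.
\end{lemma}

\begin{proof}
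The dimension of $R'$ is constant on $S$. Since $S$ is irreducible, there is a stratum $S'$ that contains $R'$
for general $R \in S$. If $R' = R$ then $S = S'$ and $I(S) = I(S') \times \CC^4$.

Otherwise $R = R' \oplus \CC (w - e_m)$ for a unique $w \in \CC^{m-1}/R'$, and the last column of $A$ must be $A'w$.
Given $R' \in S'$, we ask which $w$ put $R$ in $S$. Let $P_a$ and $Q_b$ be the spans of
$e_1,\ldots,e_a$ and of $e_b,\ldots,e_{m-1}$ in $\CC^{m-1}/R'$. A cyclic interval $J$ that avoids $m$ has
$R_J = R'_J$. For $J = [b,m] \cup [1,a]$, the difference $\dim R_J - \dim R'_{J \backslash m}$ is $1$ if
$w \in P_a + Q_b$, and it is $0$ if not. So $w$ must lie in certain prescribed spaces $P_a + Q_b$ and avoid the others.

The numbers $\dim (P_a + Q_b)$ are constant on $S'$, as each $J \backslash m$ is a cyclic interval in $[m-1]$.
They determine the pair of flags $(P_\bullet,Q_\bullet)$ up to isomorphism, because two flags admit a common basis.
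Hence the intersection of the prescribed spaces has constant dimension, and it defines a vector bundle over $S'$.
The admissible $w$ form a nonempty open subset. Now pull this bundle back to $I(S')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for part (b)]
Let $H$ be the graph $G$ with a pendant edge for each external line. We place the external vertices attached to $i$
directly after $i$ on the circle, so $H$ is outerplanar. Choosing bases for $L_1,\ldots,L_\ell$ gives a
${\rm GL}(2)^\ell$-bundle $X \rightarrow Y$. This $X$ is a component of $X_H$, since $X_H \rightarrow V_G$ is a
bundle with irreducible fibers and $X$ is the preimage of $V$.

Apply Lemma~\ref{lem:arcs} to $X$, and then Lemma~\ref{lem:delete} to each of the $2\ell$ internal columns.
We obtain a stratum $S$ and a dominant rational map $X \dashrightarrow I(S)$ such that the function field $\CC(X)$ is purely
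transcendental over $\CC(I(S))$. The map sends $A$ to $(\fL,\bM)$, where $\fL$ consists of the vectors in $R(A)$ that are
supported on the external columns.

The space $R(A) \subseteq \bigoplus_i L_i \oplus \bigoplus_j M_j$ is spanned by the relations that define $W(\bL)$
and by the $d$ differences between $q_j \in M_j$ and $q_j \in L_{v(j)}$. A combination of these differences,
with coefficients $c_j$, can be cleared of its internal part if and only if $\sum_j c_j q_j = 0$ in $W(\bL)$.
Hence $\fL$ is the space (\ref{eq:corr}). In particular, our map factors through a dominant rational map
$$ \Phi \,:\, Y \dashrightarrow I(S), \quad (\bL,\bM) \,\mapsto\, (\fL(\bL,\bM),\bM). $$
For general $(\bL,\bM)$, the $q_j$ are general on their lines, and both coordinates of $q_j$ in the basis of $M_j$ are
nonzero. So (\ref{eq:corr}) arises from the relation space of the $q_j$ by replacing each coordinate with two nonzero
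multiples of it. Its matroid is the one that defines $\Pi$. Theorem~\ref{thm:KLS} now shows that $\Pi$ is the positroid variety $\overline{S}$.

If $\psi$ is not dominant then neither is $I(\Pi) \rightarrow \CC^{4 \times n}$, and both degrees are zero. Otherwise
$$ \CC(\cM) \,\subseteq\, \CC(I(\Pi)) \,\subseteq\, \CC(Y) \,\subseteq\, \CC(X). $$
The third field is algebraic over the first, and the fourth is purely transcendental over the second.
So the middle two are equal, and $\Phi$ is birational. This proves the equality of degrees and part (a).
Finally, $4n = \dim I(\Pi) = \dim \Pi + 4(n-k)$ gives $\dim \Pi = 4k$.
\end{proof}

\begin{example}[$\ell = 3$]
Let $G = K_3$ and $u = (3,3,3)$, so $H$ has $12$ vertices and $12$ edges. For coplanar lines the $12$ relations are
independent. For concurrent lines the three internal relations have one dependency. Eliminating the six internal
columns leaves $k = 6$ or $k = 5$. These are the positroid varieties in $\Gr(6,18)$ and $\Gr(5,18)$ of \cite[Example 10.2]{HMPS}.
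\end{example}

\section{Collisions}
\label{sec:disc}

Section~\ref{sec:relations} already shows that the two problems define the same extension of $\CC(\cM)$, and hence
the same branch divisor after normalization. It remains to see that normalizing does not separate colliding solutions along
a hypersurface. We say that a variety is $R_1$ if its singular locus has codimension at least two.

\begin{lemma} \label{lem:smooth}
Let $H$ be an outerplanar graph on $[N]$. Every irreducible component of $V_H$ is $R_1$ and has dimension $\delta(H) = 4N - |H|$.
\end{lemma}

\begin{proof}
An edge {\em collapses} if its two lines coincide. We first treat the open set $V_H^\circ$ where no edge collapses.
The graph $H$ is built by adding isolated vertices, pendant edges and {\em ears}. An ear is a path with $t \geq 1$ new
vertices that joins the ends of an existing edge. Each step is a locally trivial fibration, because ${\rm GL}(4)$ is transitive
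on lines and on pairs of distinct incident lines. The first two kinds have smooth fibers, of dimension $4$ and $3$.

For an ear, the fiber $F$ consists of chains of lines $C_0,\ldots,C_{t+1}$ with fixed ends. If $t=1$ then $F$ is open in a union
of two planes, black and white, and each component of the total space uses only one of them. Let $t \geq 2$. A linear relation
among the differentials of the $t+1$ incidence equations says, in Pl\"ucker vectors, that
$c_{a-1} C_{a-1} + c_a C_{a+1} \in \CC \cdot C_a$ for $a \in [t]$. Consecutive lines are distinct. Hence, in a nontrivial
relation, all $c_a$ are nonzero and all $C_a$ lie in the pencil spanned by $C_0$ and $C_{t+1}$. Such chains have dimension
at most $t$. So $F$ is $R_1$ of pure dimension $3t-1$. By induction, the lemma holds for the components of $V_H^\circ$.

Configurations with a given set of collapsed edges lie in $V_{H'}^\circ$, where $H'$ is the simple outerplanar graph obtained by
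contracting those edges. An edge lies in $s \leq 2$ triangles, and contracting it lowers $\delta$ by $3-s$. Each component of $V_H$ has
dimension at least $\delta(H)$, so it meets $V_H^\circ$. Moreover, outside codimension two at most one edge collapses, and this edge
lies in two triangles. Call these $123$ and $124$.

We can build $H$ from these two triangles without attaching an ear to the edge $12$. So it suffices to check that the four components
for these two triangles are smooth wherever $L_3 \neq L_1 \neq L_4$. For equal colors, the lines determine their common point or
plane, and we get an open set in a $(\PP^2)^4$-bundle over $\PP^3$. If $123$ is black and $124$ is white, then $L_2$ is any line through
$L_1 \cap L_3$ inside $L_1 + L_4$. This is a $\PP^1$-bundle over the smooth variety of triples $(L_1,L_3,L_4)$. The last case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
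Let $I$ be the part of $I(\Pi)$ over $\cM$. Both $Y$ and $I$ are irreducible of dimension $4n$ and proper over $\cM$.
The variety $I$ is $R_1$ because $\Pi$ is normal. The variety $Y$ is $R_1$ by Lemma~\ref{lem:smooth}, because it is a
${\rm GL}(2)^d$-bundle over a component of $V_H$, with $H$ as in Section~\ref{sec:relations}.

Remove from $\cM$ the images of both singular loci and all points with an infinite fiber. These have codimension at least two.
For the infinite fibers, this holds because their positive-dimensional components fill a proper closed subset of $Y$ or $I$.
Over the remaining open set $\cM^\circ$, both $Y$ and $I$ are smooth and finite. Each is therefore the normalization of $\cM^\circ$
in the common function field. So $\Phi$ extends to an isomorphism over $\cM^\circ$, and it identifies the fibers as schemes.
On $\cM^\circ$, the LS discriminant and the Hurwitz-Lam form both vanish exactly where this fiber is non-reduced.
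The complement of $\cM^\circ$ in $\CC^{4 \times n}$ contains no hypersurface, so the two polynomials agree.
\end{proof}

The overdetermined case \cite[Theorem 10.6]{HMPS} needs no further work.

\begin{corollary}
Let $|u| = d+1$ and $n = 2d+2$, and define $Y$ and $\Pi$ as before. The Schubert problem for $\bM \in \cM$ has a solution if and only if
$\ker \bM$ contains a point of $\,\Pi$. If these $\bM$ form a hypersurface, then its equation is both the SLS resultant and the Chow-Lam form of $\,\Pi$.
\end{corollary}

\begin{proof}
The construction of the dominant map $\Phi$ did not use $|u| = d$. Since $Y$ and $I$ are irreducible and proper over $\cM$, they have the same image.
\end{proof}

\begin{remark} \label{rmk:rank}
Ears also compute the integer $r(G,\sigma)$ of \cite{HMPS}. Suppose no edge collapses. An ear adds $2t$ generators and $t+1$ relations to $W(\bL)$.
These relations are independent modulo the old lines unless the lines of the new face are concurrent, and then exactly one is redundant.
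So $\dim W(\bL)$ equals $2\ell - |G|$ plus the number of concurrent faces. A realization in a larger space has a general projection to $\CC^4$, so its
span obeys the same bound. If the only concurrent faces are the $b$ black triangles, the maximal span is $r = 2\ell - |G| + b$.
Accidental concurrences must be excluded here: four concurrent lines satisfy the incidences of the $4$-cycle, yet they can span $\PP^4$.

If $\gamma > 0$ then the $q_j$ span $W(\bL)$, so $k = d-r$ as in \cite{HMPS}. Otherwise we could deform the map $W(\bL) \rightarrow \CC^4$
so that some line moves while every $q_j$ stays fixed, and the general fiber of $\psi$ would be infinite.
\end{remark}

\section{Future Directions}
\label{sec:future}

\begin{enumerate}
\item {\bf Interior vertices.} Outerplanarity enters Section~\ref{sec:relations} only through the splitting of $R(A)$ along a chord.
For a planar graph with interior vertices, one would have to split along paths. Which components of $V_G$ then give positroid varieties?

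\item {\bf Normality.} Lemma~\ref{lem:smooth} controls the singularities of $V$ in codimension one. Is $V$ always normal?
If so, the isomorphism in Theorem~\ref{thm:main} (b) holds for every $\bM$ at which both fibers are finite.
\end{enumerate}

\begin{thebibliography}{99}
\small

\bibitem{AGPR} N.~Affolter, M.~Glick, P.~Pylyavskyy and S.~Ramassamy:
{\em Vector-relation configurations and plabic graphs}, Selecta Math. {\bf 30} (2024), arXiv:1908.06959.

\bibitem{ARW} F.~Ardila, F.~Rinc\'on and L.~Williams:
{\em Positroids and non-crossing partitions}, Trans. Amer. Math. Soc. {\bf 368} (2016) 337--363.

\bibitem{AT} N.~Arkani-Hamed and J.~Trnka:
{\em The amplituhedron}, J. High Energy Phys. {\bf 10} (2014) 030.

\bibitem{VRC} C.~Even-Zohar, M.~Parisi, M.~Sherman-Bennett, R.~Tessler and L.~Williams:
{\em Plabic tangles and cluster promotion maps}, J. Algebra {\bf 695} (2026), arXiv:2508.02891.

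\bibitem{HMPS1} B.~Hollering, E.~Mazzucchelli, M.~Parisi and B.~Sturmfels:
{\em Varieties of lines in 3-space}, arXiv:2511.21333.

\bibitem{HMPS} B.~Hollering, E.~Mazzucchelli, M.~Parisi and B.~Sturmfels:
{\em Landau analysis in the Grassmannian}, arXiv:2603.25454.

\bibitem{KLS} A.~Knutson, T.~Lam and D.~Speyer:
{\em Positroid varieties: juggling and geometry}, Compos. Math. {\bf 149} (2013) 1710--1752.

\bibitem{Lam} T.~Lam:
{\em Totally nonnegative Grassmannian and Grassmann polytopes}, Current Developments in Mathematics 2014, International Press, 2016.

\bibitem{LLZ} T.~Lam, J.-R.~Li and F.~Zaffalon:
{\em Spectral discriminants and webs}, arXiv:2612.29423.

\bibitem{Maz} E.~Mazzucchelli:
{\em Positive singularities and volumes in scattering amplitudes}, arXiv:2608.15606.

\bibitem{Pos} A.~Postnikov:
{\em Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem{PS} E.~Pratt and B.~Sturmfels:
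{\em The Chow-Lam form}, arXiv:2401.10795.

\end{thebibliography}

\end{document}
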